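# A short pathwise proof of the Hintze–Pavlyukevich theorem on integrated Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintze and Pavlyukevich proved that a Lévy-driven integrated Ornstein–Uhlenbeck process, suitably scaled, converges to its driving process in Skorokhod's $M_1$ topology. We deduce this from one deterministic estimate, valid for every càdlàg path. The estimate comes from approximating the path by a step function and writing down two parametrizations. The proof uses no stochastic calculus, no structure theory of Lévy processes, and no tightness or oscillation criterion. It also improves the large-friction limit from convergence in probability to almost sure convergence.

## 1. The theorem and earlier work

Fix $A>0$. For a real càdlàg process $L$ with $L_0=0$ and for $\gamma>0$, consider the large-friction system
$$
V^\gamma_t=-\gamma A\int_0^t V^\gamma_s\,ds+L_t,\qquad X^\gamma_t=\gamma\int_0^tV^\gamma_s\,ds. \tag{1}
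$$
Let $l$ be a strictly $\alpha$-stable Lévy process, $0<\alpha\le2$. Thus $(\varepsilon l_{t/\varepsilon^\alpha})_{t\ge0}$ has the law of $l$ for every $\varepsilon>0$. The small-noise system is
$$
v^\varepsilon_t=-A\int_0^tv^\varepsilon_s\,ds+\varepsilon l_t,\qquad x^\varepsilon_t=\int_0^tv^\varepsilon_s\,ds. \tag{2}
$$
Write $D$ for the space of real càdlàg functions on $[0,\infty)$ with the $M_1$ topology.

**Theorem 1.**

(a) *For every càdlàg process $L$ with $L_0=0$, we have $AX^\gamma\to L$ in $D$ almost surely as $\gamma\to\infty$.*

(b) *As $\varepsilon\to0$, we have $(Ax^\varepsilon_{t/\varepsilon^\alpha})_{t\geq 0}\Rightarrow l$ in $D$.*

Part (b) is the main result of Hintze and Pavlyukevich [3, Theorem 2.1]. They derive it from [3, Theorem 3.1], which is part (a) for Lévy processes, with convergence in probability.

### Known proofs

The proof in [3] establishes finite-dimensional convergence by characteristic functions and then verifies Skorokhod's oscillation criterion. It splits $L$ by the Lévy–Itô decomposition. The Brownian part is treated by a Gaussian supremum bound, and the small jumps by Doob's inequality. The remaining compound Poisson process with drift is treated by locating the local extrema of the response.

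Pavlyukevich and Riedle [6] extend the result to Lévy-driven convolution integrals in Hilbert spaces. They also work through finite-dimensional convergence and the oscillation function.

There are pathwise arguments for a related approximation, the moving average $h^{-1}\int_{t-h}^tL_s\,ds$. Liu and Han [5, Theorem 2.1] prove its almost sure $M_1$ convergence for semimartingales, using the random time change of Kurtz, Pardoux and Protter [4]. They insert fictitious time at all jumps, prove uniform convergence of the time-changed paths and $M_1$ convergence of the clocks, and compose the two. Becherer, Bilarev and Frentrup [1, Appendix] give a deterministic moving-average result for càdlàg paths.

### What is new

The contribution is the proof in Section 3, which rests on two choices.

1. We approximate the individual path uniformly by a step function. This handles the Brownian part, the small jumps and the drift at once.
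2. We view $AX^\gamma$ as an average over an exponential delay, and condition the delay to be shorter than every step. The smoothed step function is then *exactly* the space component of a parametrization of the step function's completed graph. No convergence criterion is needed.

Some ingredients are known. The convolution formula (3) below and its contraction property in the uniform norm appear in [3]. Passing from simpler paths to their uniform limits is used in [3] and [6, Section 2.1]. Stopping the clock while a jump is traversed is the classical fictitious-time device, as in [4]. Here it is needed at only finitely many points.

## 2. The metric

Write $\|f\|_T=\sup_{0\le t\le T}|f(t)|$. The *completed graph* of a càdlàg function $f$ on $[0,T]$ consists of the points $(z,t)$ with $0\le t\le T$ and $z$ on the segment from $f(t-)$ to $f(t)$, where $f(0-)=f(0)$.

A *parametrization* is a continuous map $(z,r)$ from a compact interval onto the completed graph that traverses it in order. This means that $r$ is nondecreasing and that each vertical segment is crossed monotonically from $f(t-)$ to $f(t)$. The choice of parameter interval is immaterial, and we use $[0,T]$. Set
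$$
d_T(f,g)=\inf\max\{\|z-z'\|_T,\ \|r-r'\|_T\},
$$
where the infimum is over parametrizations $(z,r)$ for $f$ and $(z',r')$ for $g$. As in [3], the $M_1$ topology on $D$ is given by
$$
d(f,g)=\int_0^\infty e^{-T}\,\bigl(1\wedge d_T(f,g)\bigr)\,dT.
$$
The space $D$ is separable, and its Borel $\sigma$-field is generated by the coordinate maps [7, Section 11.5].

The argument uses two textbook facts.

**(F1)** $d_T$ is a metric, and $d_T(f,g)\le\|f-g\|_T$. See [7, Section 12.3].

**(F2)** For càdlàg $f$ and $T,\eta>0$, there is a partition $0=t_0<\dots<t_n=T$ such that $|f(t)-f(t_k)|\le\eta$ whenever $t_k\le t<t_{k+1}$. See [2, Section 12, Lemma 1].

## 3. The proof

Let $f$ be càdlàg with $f(0)=0$, and put $f(t)=0$ for $t<0$. Let $\xi$ be an exponential random variable with rate $\lambda$, and define
$$
K_\lambda f(t)=\lambda\int_0^te^{-\lambda(t-s)}f(s)\,ds=\mathbf E\,f(t-\xi). \tag{3}
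$$
The symbols $\mathbf E$ and $\mathbf P$ below refer only to the auxiliary delay $\xi$.

**Proposition 2.** *As $\lambda\to\infty$, we have $d_T(K_\lambda f,f)\to0$ at every continuity point $T>0$ of $f$. Consequently $K_\lambda f\to f$ in $D$.*

**Proof.** Fix such a $T$, let $\eta>0$, and take a partition as in (F2). Put $c_{-1}=0$ and $c_k=f(t_k)$ for $0\le k<n$. Let $g$ equal $0$ on $(-\infty,0)$, equal $c_k$ on $[t_k,t_{k+1})$, and equal $c_{n-1}$ at $T$. Since $f$ is continuous at $T$, we have $\|f-g\|_T\le\eta$.

Fix $h\in(0,\eta]$ smaller than every gap $t_{k+1}-t_k$, and set
$$
G(t)=\mathbf E\,[\,g(t-\xi)\mid \xi\le h\,],\qquad 0\le t\le T.
$$

*Step 1: $G$ is uniformly close to $K_\lambda f$.* Replacing $f$ by $g$ changes the expectation in (3) by at most $\eta$. Conditioning on $\{\xi\le h\}$ then changes it by at most $2\|g\|_T\,\mathbf P(\xi>h)$. Since $\|g\|_T\le\|f\|_T$,
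$$
\|K_\lambda f-G\|_T\le\eta+2\|f\|_T\,e^{-\lambda h}.
$$

*Step 2: $d_T(G,g)\le h$.* A delay of at most $h$ reaches back no further than the previous step. Hence, for $t_k\le t\le t_{k+1}$,
$$
G(t)=c_{k-1}+(c_k-c_{k-1})\,\mathbf P(\xi\le t-t_k\mid\xi\le h).
$$
So $G$ is continuous, moves monotonically from $c_{k-1}$ to $c_k$ on $[t_k,t_k+h]$, and equals $c_k$ on $[t_k+h,t_{k+1}]$.

Let $r$ stay at $t_k$ on the first of these intervals and increase linearly from $t_k$ to $t_{k+1}$ on the second. Then $t\mapsto(G(t),r(t))$ traces, in order, the vertical and horizontal segments of the completed graph of $g$. The map $t\mapsto(G(t),t)$ traces the graph of $G$. These two parametrizations have the same space component, and $|r(t)-t|\le h$. Thus $d_T(G,g)\le h$.

*Conclusion.* By (F1),
$$
d_T(K_\lambda f,f)\le\|K_\lambda f-G\|_T+d_T(G,g)+\|g-f\|_T\le3\eta+2\|f\|_T\,e^{-\lambda h}.
$$
As $h$ does not depend on $\lambda$, letting $\lambda\to\infty$ and then $\eta\to0$ proves the first claim. All but countably many $T$ are continuity points of $f$, so $d(K_\lambda f,f)\to0$ by dominated convergence. ∎

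**Proof of Theorem 1.** (a) Put $Y=AX^\gamma$ and $\lambda=\gamma A$. By (1), $V^\gamma=L-Y$, so
$$
Y_t=\lambda\int_0^t(L_s-Y_s)\,ds. \tag{4}
$$
For each path, the unique solution of this linear equation is $Y=K_\lambda L$. Apply Proposition 2 to each path.

(b) Put $Y^\varepsilon_t=Ax^\varepsilon_{t/\varepsilon^\alpha}$, $L^\varepsilon_t=\varepsilon l_{t/\varepsilon^\alpha}$ and $\lambda=A\varepsilon^{-\alpha}$. By (2), $v^\varepsilon=\varepsilon l-Ax^\varepsilon$, so $(Y^\varepsilon,L^\varepsilon)$ satisfies (4). Therefore $Y^\varepsilon=K_\lambda L^\varepsilon$, which by self-similarity has the law of $K_\lambda l$. By Proposition 2, $K_\lambda l\to l$ in $D$ almost surely, hence in law. ∎

## 4. Complements

The proof of Theorem 1 is complete. This section recovers the further conclusions of [3] and records two extensions.

### First passage times

Let $\tau_a(f)=\inf\{t\ge0:f(t)>a\}$, with $\inf\emptyset=\infty$. Writing $\xi=\xi_1/\lambda$ with $\xi_1$ a standard exponential variable, bounded convergence in (3) gives
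$$
K_\lambda f(t)\to f(t)\quad\text{at every continuity point $t$ of $f$.} \tag{5}
$$

**Corollary 3.** *Let $a>0$. For every càdlàg $f$ with $f(0)=0$, we have $\tau_a(K_\lambda f)\to\tau_a(f)$ as $\lambda\to\infty$. Consequently, as $\varepsilon\to0$,*
$$
\varepsilon^\alpha\tau_a(x^\varepsilon)\Rightarrow\tau_{Aa}(l)\quad\text{in }[0,\infty].
$$

**Proof.** If $t<\tau_a(f)$, then $f\le a$ on $(-\infty,t]$, so $K_\lambda f(t)\le a$. Thus $\tau_a(K_\lambda f)\ge\tau_a(f)$.

Conversely, suppose $f(s)>a$. By right continuity, there are continuity points $t>s$, arbitrarily close to $s$, with $f(t)>a$. By (5), $\limsup_\lambda\tau_a(K_\lambda f)\le t$ for each of them. Letting $t\downarrow s$ and taking the infimum over such $s$ proves the first claim.

Finally, $\varepsilon^\alpha\tau_a(x^\varepsilon)=\tau_{Aa}(Y^\varepsilon)$ has the law of $\tau_{Aa}(K_\lambda l)$ with $\lambda=A\varepsilon^{-\alpha}$. ∎

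The hypothesis $\limsup_{t\to\infty}l_t=\infty$ of [3] is not needed. The limiting level is printed there as $a/A$. It should be $Aa$, since $x^\varepsilon>a$ is equivalent to $Ax^\varepsilon>Aa$.

### Arbitrary initial conditions

Start (1) from $(v_0,x_0)$, and put $Y=A(X^\gamma-x_0)-v_0$. Then $Y'=\lambda(L-Y)$ almost everywhere and $Y_0=-v_0$, so
$$
Y_t=K_\lambda L(t)-v_0e^{-\lambda t}.
$$
If $v_0=0$, Proposition 2 applies directly. In general, fix a path of $L$ and two of its continuity points $0<S<T$, and put $\tilde L_t=L_{S+t}-L_S$. Solving the equation from time $S$ gives
$$
Y_{S+t}=L_S+K_\lambda\tilde L(t)+(Y_S-L_S)e^{-\lambda t}.
$$
The last term tends to $0$ uniformly, by (5). Proposition 2 for $\tilde L$, together with (F1), shows that $Y\to L$ in $M_1$ on $[S,T]$.

Thus $A(X^\gamma-x_0)-v_0\to L$ almost surely in $D((0,\infty),\mathbb R;M_1)$. The scaling in the proof of Theorem 1(b) then gives
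$$
\bigl(A(x^\varepsilon_{t/\varepsilon^\alpha}-x_0)-v_0\bigr)_{t>0}\Rightarrow l
$$
in the same space, as stated at the end of [3].

### Skewed 1-stable noise

Like [3], Theorem 1(b) assumes strict stability. For a 1-stable process with nonzero skewness, $L^\varepsilon$ has instead the law of $(l_t+b_\varepsilon t)_{t\ge0}$, where $b_\varepsilon$ is a nonzero constant multiple of $\log\varepsilon$. The operator $K_\lambda$ is linear and changes the function $t\mapsto t$ by at most $1/\lambda=\varepsilon/A$. Since $\varepsilon b_\varepsilon\to0$, Proposition 2 and (F1) give
$$
(Ax^\varepsilon_{t/\varepsilon}-b_\varepsilon t)_{t\ge0}\Rightarrow l.
$$
The centring cannot be omitted, because $|b_\varepsilon|\to\infty$.

### Other kernels and dimensions

The proof of Proposition 2 uses only that the delay is nonnegative, has no atoms, and tends to $0$ in probability. For any such family of delays it applies with $\mathbf P(\xi>h)$ in place of $e^{-\lambda h}$. Uniformly distributed delays give the moving averages of [1, 5].

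The proof also applies to $\mathbb R^m$-valued paths in the strong $M_1$ topology, since $G$ moves along the straight segment from $c_{k-1}$ to $c_k$.
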